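# Minimum Entropy Couplings of Correlated Sources: Rigidity and a Complete Asymptotic Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a single terminal, the information spectrum determines the minimum entropy of a coupling, or of a functional representation, up to a constant. In particular, two memoryless sources of equal entropy can be coupled so that blocks of length $n$ determine each other up to $O(\sqrt n)$ bits. We find exactly when this can be done for correlated sources, at every terminal at once. Every finite two-terminal source decomposes into a common part, private parts and *prime* correlated factors. Two sources admit such a coupling if they have the same common and private entropies and the same expected number of copies of each prime. Otherwise the cost is linear in $n$. The same invariants, without the private entropies, decide when two sources can be reversibly converted into each other with sublinear communication. Generic sources are therefore equivalent only when they differ by a relabeling of letters. The results also hold for any number of terminals under a regularity condition that every positive distribution satisfies.

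## I. Introduction

### A. Functional Representations and Minimum Entropy Couplings

A functional representation writes $X=g(Y,Z)$ with $Z$ independent of $Y$ [2]. Minimizing $H(Z)$ is the same as finding a minimum entropy coupling of the conditional laws of $X$ [3], [7]. For two laws, this minimum defines an entropy distance between distributions [4], [5].

This problem is now well understood. Shkel and Yadav [1] proved a converse in terms of the information spectrum and used it to improve the majorization bound of [6]. Compton et al. [8] found the same bound independently and showed that it is tight to within $1.23$ bits. Finer approximation is studied in [9], [10]. For memoryless sources, only the entropy matters to first order [11].

### B. Correlated Sources

Functional representations are mostly used in networks, where a source $X=(X_1,\dots,X_k)$ is spread over several terminals. The spectrum converse then applies at each terminal, but one coupling has to serve all of them. This raises a basic question: what takes the place of entropy? That is, when can two memoryless correlated sources be coupled so that, at each terminal, either block determines the other up to $o(n)$ bits?

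The theorem of Gács and Körner [14] shows that equality of all joint entropies is not enough. Matveev and Portegies [12], [13] developed a general theory of this asymptotic equivalence and identified its classes for single variables and for chains. To our knowledge, the classes have not been determined for pairs.

We determine them for all finite pairs, and for regular sources with any number of terminals. Common and private randomness can be reshaped freely, as at a single terminal. The rest of a source factors uniquely into primes, and no block coupling can trade one prime for others. There are uncountably many primes, and each is a separately conserved quantity.

Section II formulates the problem and reviews earlier work. Section III states the results, and Section IV compares them with the spectrum converse. Section V proves the main converse. The supporting lemmas are proved in the Appendix.

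## II. Preliminaries

### A. Notations

Source alphabets are finite and logarithms have base two. The information of a random variable $U$ is $\imath_U(u)=\log(1/P_U(u))$. Hamming distance is written $d_H$.

A *source* is the probability mass function (PMF) $P$ of a tuple $X=(X_1,\dots,X_k)$, with $k\ge2$ fixed. Terminal $a$ holds $X_a$, whose law is $P_a$ and whose alphabet $\mathcal X_a$ is the support of $P_a$. The other coordinates form $X_{-a}$. A source is *trivial* if it is a point mass.

We write $P\cong Q$ if bijections of the $k$ alphabets carry $P$ to $Q$. In the product $P\otimes Q$, each terminal holds its coordinates of two independent samples. Blocks are set in bold, as in $\mathbf X\sim P^n$. Primed variables belong to $Q$. For a rate $r>0$ we put $n'=\lfloor rn\rfloor$.

### B. Problem Formulation

Let $Y$ have support $\{1,\dots,m\}$, and let $X$ have law $P^{(y)}$ given $Y=y$.

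**Definition 1 (Distributed Functional Representation).** A distributed functional representation is a tuple $(Z_1,\dots,Z_k)$, independent of $Y$, with $X_a=g_a(Y,Z_a)$ for every $a$. Its cost is $\sum_aH(Z_a)$.

**Definition 2 (Minimum Entropy Coupling of Sources).** Let
$$H^*(P^{(1)},\dots,P^{(m)})=\min\sum_{a=1}^kH\big(X^{(1)}_a,\dots,X^{(m)}_a\big),$$
where the minimum is over all couplings with $X^{(y)}\sim P^{(y)}$.

As at one terminal, $H^*$ is the least cost in Definition 1. A representation gives the coupling $X_a^{(y)}=g_a(y,Z_a)$, and a coupling gives the representation $Z_a=(X_a^{(y)})_y$.

For two sources it is convenient to subtract the marginal entropies:
$$\Delta(P,Q)=\min\sum_a\big[H(X_a|X'_a)+H(X'_a|X_a)\big]=2H^*(P,Q)-\sum_a\big[H(P_a)+H(Q_a)\big].\tag{1}$$
Gluing couplings shows that $\Delta$ satisfies the triangle inequality. Also, $\Delta(P\otimes R,Q\otimes R)\le\Delta(P,Q)$. Our problem is to decide when $\Delta(P^n,Q^{n'})=o(n)$.

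There is an operational counterpart. The terminals observe $\mathbf X\sim P^n$, use private randomness, and take turns broadcasting messages. Each then outputs a block $\mathbf X'_a$. We say that $P$ *converts to $Q$ at rate $r$* if this can be done with a transcript $M$ of entropy $o(n)$, and with the total variation distance between the law of $\mathbf X'$ and $Q^{n'}$ tending to zero.

### C. Prior Work

Applied at each terminal, [1, Corollary 1] gives
$$H^*(P^{(1)},\dots,P^{(m)})\ \ge\ K:=\sum_a\int_0^\infty\max_y\ \mathbb P\big[\imath_{X_a^{(y)}}(X_a^{(y)})>t\big]\,dt.\tag{2}$$

Up to a factor depending on $k$, $\Delta$ is the entropy distance of [12]. Necessary conditions for $\Delta=o(n)$ come from single-letter quantities such as the Gács–Körner common information [14], the tension region [16] and the extended Gray–Wyner region [17].

The closest earlier results concern stricter notions of equivalence. Marton [15] studied the rigidity of exact isomorphisms between memoryless pairs under stationary codes. Spectral and junta theorems for secure simulation with no communication appear in [18]–[20]. In our setting the two blocks need only correspond on a set of probability $2^{-o(n)}$, so spectral arguments do not apply directly.

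The proof borrows several tools. It uses conditionally independent copies, as in [21], and Marton's transportation inequality [22]. Its four-point identity resembles direct-sum tests [23]. Lemma 5 is a statement of Friedgut–Kalai–Naor type [24], and Lemma 6 is a finite analogue of the Darmois–Skitovich theorem [25].

## III. Main Results

### A. Prime Sources

Join two points of the support of $P$ if they differ at exactly one terminal. Let the *label* $C$ be the connected component that contains $X$. Let $S_a$ be the minimal sufficient statistic of $X_a$ for $X_{-a}$. It identifies two letters when they induce the same conditional law of $X_{-a}$. Write $\bar P$ for the law of $S=(S_1,\dots,S_k)$.

**Definition 3.** A source is

- *connected* if $C$ is constant;
- *regular* if $C$ is a function of each $X_a$ alone;
- *reduced* if $S_a$ determines $X_a$ for every $a$;
- *prime* if it is connected, reduced, nontrivial, and not isomorphic to a product of two nontrivial sources.

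**Every two-terminal source is regular**, and its label is the Gács–Körner common part. For any $k$, every positive PMF is connected and hence regular.

**Lemma 1.** Let $P$ be regular. Then
$$P(x)=\bar P(s)\prod_aP_{X_a|S_a}(x_a|s_a),\tag{3}$$
where $s$ is the statistic of $x$. The source $\bar P$ is regular and reduced, with the same label $C$. Given $C=c$, it is isomorphic to a finite, possibly empty, product of primes.

**Definition 4 (Signature).** Fix one such factorization for each $c$. For a prime $\rho$, taken up to isomorphism, let $\nu_P(\rho)$ be the expectation over $C$ of the number of factors isomorphic to $\rho$. The *signature* of $P$ is
$$\sigma(P)=\Big(H(C),\ \big(H(X_a|S_a)\big)_a,\ \big(\nu_P(\rho)\big)_\rho\Big).$$

Only finitely many entries are nonzero. Since $S_a$ determines $C$,
$$H(S_a)=H(C)+\sum_\rho\nu_P(\rho)H(\rho_a).\tag{4}$$

### B. The Converse

**Theorem 1.** Let $P,Q$ be regular and $r>0$. Suppose that, along an infinite sequence of $n$, there are couplings of $\mathbf X\sim P^n$ and $\mathbf X'\sim Q^{n'}$ such that, for every $a$,
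$$I(\mathbf X_a,\mathbf X'_a;\mathbf X_{-a},\mathbf X'_{-a})\le\min\big\{I(\mathbf X_a;\mathbf X_{-a}),\,I(\mathbf X'_a;\mathbf X'_{-a})\big\}+o(n).\tag{5}$$
Then $H(C)=rH(C')$ and $\nu_P=r\nu_Q$, whichever factorizations were chosen.

The proof is in Section V. Taking $P=Q$, the identity coupling and two different factorizations gives the following.

**Corollary 1.** A connected reduced source factors into primes in only one way, up to order and isomorphism. Thus $\sigma(P)$ depends only on $P$.

### C. Classification of Correlated Sources

Let $N_n(P)$ be the product of the following independent parts: $\lfloor nH(C)\rfloor$ fair bits held by all terminals, $\lfloor nH(X_a|S_a)\rfloor$ fair bits held by terminal $a$ alone for each $a$, and $\lfloor n\nu_P(\rho)\rfloor$ copies of each prime $\rho$.

**Lemma 2.** For regular $P$, we have $\Delta(P^n,N_n(P))=O(\sqrt n)$.

**Theorem 2 (Classification).** Let $P,Q$ be regular and $r>0$.

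1. If $\sigma(P)=r\sigma(Q)$, then $\Delta(P^n,Q^{n'})=O(\sqrt n)$.
2. Otherwise, $\liminf_{n\to\infty}\frac1n\Delta(P^n,Q^{n'})>0$.

*Proof.* If $\sigma(P)=r\sigma(Q)$, then $N_n(P)$ and $N_{n'}(Q)$ differ in boundedly many factors. Lemma 2 and the triangle inequality give part 1.

Suppose that $\Delta(P^n,Q^{n'})=o(n)$ along a subsequence. Then $H(P_a)=rH(Q_a)$. Moreover, (5) holds because
$$I(A,A';B,B')\le I(A;B)+H(A'|A)+H(B'|B).$$
Theorem 1 gives $H(C)=rH(C')$ and $\nu_P=r\nu_Q$. By (4), $H(S_a)=rH(S'_a)$, and so $H(X_a|S_a)=rH(X'_a|S'_a)$. Hence $\sigma(P)=r\sigma(Q)$. ∎

**Theorem 3 (Reversible Conversion).** Let $P,Q$ be regular. Then $P$ converts to $Q$ at rate $r$, and $Q$ converts to $P$ at rate $1/r$, if and only if $H(C)=rH(C')$ and $\nu_P=r\nu_Q$. In that case both conversions can be made exact, with $H(M)=O(\sqrt n)$.

*Proof.* Consider a protocol from $P$ to $Q$. Let $A$ be the block and private randomness of terminal $a$, and let $B$ be those of the others. Each message is a function of the earlier messages and of one of $A,B$. Therefore $I(A;B|M)\le I(A;B)$, and
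$$I(\mathbf X_a,\mathbf X'_a;\mathbf X_{-a},\mathbf X'_{-a})\le H(M)+I(A;B|M)\le nI(X_a;X_{-a})+o(n).$$
Use a maximal coupling to replace the output by an exact sample of $Q^{n'}$. By Fano's inequality this changes the left side by $o(n)$. It follows that $rI(X'_a;X'_{-a})\le I(X_a;X_{-a})$, and the reverse conversion forces equality. So (5) holds and Theorem 1 applies. The protocol for the other direction is in Appendix B. ∎

**Corollary 2 (Rigidity).** Let $P,Q$ be connected, reduced and nontrivial. The following are equivalent:

1. $\Delta(P^n,Q^{n'})=o(n)$.
2. $P$ and $Q$ convert to each other at rates $r$ and $1/r$.
3. $r=u/v$ for positive integers $u,v$ with $P^v\cong Q^u$.

For $r=1$, these conditions hold if and only if $P\cong Q$.

*Proof.* The common and private entropies vanish, and $\nu_P,\nu_Q$ are nonzero integer vectors. By Theorems 2 and 3 and Corollary 1, each condition says that $\nu_P=r\nu_Q$. ∎

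On alphabets of size at least two, almost every PMF is connected and reduced, so Corollary 2 is the generic case.

## IV. Comparison with the Information Spectrum Converse

### A. Analytical Comparison

**Corollary 3.** Let $P^{(1)},\dots,P^{(m)}$ be regular, with $H(P^{(y)}_a)=h_a$ for all $y$ and $a$. Let $H_n^*$ and $K_n$ be the two sides of (2) for the $n$-fold products. If all the signatures agree, then $H_n^*-K_n=O(\sqrt n)$. Otherwise $H_n^*-K_n=\Theta(n)$.

*Proof.* Each information variable in (2) has mean $nh_a$ and variance $O(n)$. Hence $K_n=n\sum_ah_a+O(\sqrt n)$.

If the signatures agree, glue the couplings of Theorem 2 along the first source and use
$$H(\mathbf X_a^{(1)},\dots,\mathbf X_a^{(m)})\le nh_a+\sum_yH(\mathbf X_a^{(y)}|\mathbf X_a^{(1)}).$$
If two signatures differ, drop the other sources and apply (1) and Theorem 2. ∎

### B. Examples

**Example 1 (Equal spectra).** Let $X_1$ be uniform on $\mathbb Z_7$, and let $X_2-X_1$ be independent of $X_1$. Take the difference uniform on $\{0,1,2\}$ under $P$, and on $\{0,1,3\}$ under $Q$. All marginal, conditional and joint information spectra agree, and both sources are connected and reduced. Two distinct values of $X_1$ can share two possible values of $X_2$ under $P$, but not under $Q$. Hence $P\not\cong Q$, and (2) is loose by $\Theta(n)$.

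The same conclusion holds for uniform incident point–line pairs in two non-isomorphic projective planes of the same order. There the singular values of the two PMFs agree as well.

**Example 2 (Equal signatures).** Let $\rho_p$ be the doubly symmetric binary source with crossover probability $p\in(0,\frac12)$, which is prime. Under $P$, both terminals see a fair bit and receive two copies of $\rho_p$ or none, according to that bit. Under $Q$, they receive a shared fair bit and one independent copy of $\rho_p$. The signatures agree, so $\Delta(P^n,Q^n)=O(\sqrt n)$.

### C. Concluding Remarks

The primes $\rho_p$ are pairwise non-isomorphic, whereas a countable family of sources involves only countably many primes. So no countable family generates all pairs reversibly. This answers the classical counterpart of the question about reversible generating sets that Bennett et al. [26] asked for entanglement.

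Three problems remain open. We do not compute the linear growth rate in part 2 of Theorem 2. We do not determine optimal rates of irreversible conversion. Finally, irregular sources with $k\ge3$, such as three bits of even parity, are not covered.

## V. Proof of Theorem 1

The idea is to condition on a weak observation $V$ of the coupled blocks and draw two independent samples. Exchanging some coordinates between the samples loses no information about $V$. This forces the likelihoods of the primed letters to be additive in the unprimed coordinates. An additive function with boundedly many values depends on boundedly many coordinates, and then the primes can be matched one by one.

### A. Tools

We use three standard facts.

**(F1)** If $R$ is a fixed PMF and $D(P_{\mathbf W}\|R^n)=o(n)$, then the letter of $\mathbf W$ at a uniform time converges in law to $R$, and $H(\mathbf W)=nH(R)+o(n)$. Indeed, the law of that letter has divergence $o(1)$ from $R$, and $H(\mathbf W)=-\mathbb E\log R^n(\mathbf W)-D(P_{\mathbf W}\|R^n)$.

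**(F2)** If $\mu$ is a product PMF on $N$ coordinates, any PMF $\lambda$ can be coupled with it so that $\mathbb E\,d_H\le\sqrt{N\,D(\lambda\|\mu)}$ [22].

**(F3)** If two blocks of length $O(n)$ over a fixed alphabet have $\mathbb E\,d_H=o(n)$, then each has entropy $o(n)$ given the other. This is Fano's inequality.

**Lemma 3.** Let $(\mathbf A,\mathbf B)$ consist of $n$ independent copies of a fixed finite pair $(A,B)$. Let $\mathbf S$ be the letterwise minimal sufficient statistic of $A$ for $B$. If $I(W;\mathbf B|\mathbf A)$ and $I(\mathbf A;\mathbf B|W)$ are $o(n)$, then $H(\mathbf S|W)=o(n)$.

To *resample* terminal $a$ is to redraw $X_a$ from its conditional law given $X_{-a}$. An *$a$-sweep* resamples all terminals in a fixed order ending with $a$, and then in the reverse order. Starting from $X$, run $k$ conditionally independent chains, the $a$-th consisting of $w$ successive $a$-sweeps. We call the tuple $T$ of final states the *probe of length $w$*. It is defined for every source.

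**Lemma 4.** Fix a finite family of sources, each prime or trivial. For all large $w$, every member $\rho$ has the following properties.

1. $\mathbb P[T=t|X=x]>0$ for all $x\in\operatorname{supp}\rho$ and $t\in(\operatorname{supp}\rho)^k$.
2. For each $a$, distinct values of $X_a$ induce distinct laws of $T$.
3. No posterior $\rho_{X|T=t}$ is isomorphic to a product of two nontrivial sources.
4. No posterior of $\rho$ is isomorphic to a posterior of a member $\tilde\rho\not\cong\rho$.

A vector-valued function of independent variables $U_j$ is *additive* if it has the form $\sum_jh_j(U_j)$.

**Lemma 5.** Fix a finite set $\Omega$ of finitely supported PMFs and a finite set $\Lambda$ of real vectors. For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $U_1,\dots,U_N$ be independent with laws in $\Omega$, where $N$ is arbitrary. If $W$ is $\Lambda$-valued, $L$ is additive and $\mathbb E\|W-L\|^2\le\eta$, then $\mathbb P[W\ne\tilde L]\le\varepsilon$ for some $\Lambda$-valued additive $\tilde L$ that depends on fewer than $|\Lambda|$ coordinates.

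**Lemma 6.** Let $U_1,\dots,U_N$ be independent and finitely valued. If finitely many additive functions $L_i=\sum_jp_{ij}(U_j)$ are mutually independent, then for each $j$ the variables $(p_{ij}(U_j))_i$ are mutually independent.

### B. The Proof

All limits are taken along the sequence of $n$ in the hypothesis.

**Step 1: Remove the private parts.** Fix $a$ and let $I^*$ be the left side of (5). By the chain rule and sufficiency,
$$I(\mathbf S'_a;\mathbf X_{-a}|\mathbf X_a)\le I^*-I(\mathbf X_a;\mathbf X_{-a})=o(n),$$
$$I(\mathbf X_a;\mathbf X_{-a}|\mathbf S'_a)\le I^*-I(\mathbf S'_a;\mathbf X'_{-a})=o(n).$$
Lemma 3 gives $H(\mathbf S_a|\mathbf S'_a)=o(n)$, and symmetry gives $H(\mathbf S'_a|\mathbf S_a)=o(n)$. In particular $H(S_a)=rH(S'_a)$. By (4), it is enough to prove $\nu_P=r\nu_Q$.

We may therefore assume that $P$ and $Q$ are reduced and that
$$H(\mathbf X_a|\mathbf X'_a)+H(\mathbf X'_a|\mathbf X_a)=o(n)\quad\text{for every }a.\tag{6}$$
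Pad all the chosen factorizations with trivial factors to a common length $d$. Given its labels, $\mathbf X$ consists of independent *slots* $j\in\mathcal J=\{1,\dots,n\}\times\{1,\dots,d\}$, each carrying a prime or trivial source. Likewise $\mathbf X'$ has slots $i\in\mathcal I$. Fix $w$ by Lemma 4 for the family of all these factors.

Resampling preserves the label and acts independently on the slots. So the probe $T$ of $P$ determines $C$, and given $C$ it consists of independent probes of the slots. Write $P_{XT}$ and $Q_{XT}$ for the joint laws of one letter and its probe.

**Step 2: Probe the coupling.** Regard the coupling as one source, in which terminal $a$ holds $(\mathbf X_a,\mathbf X'_a)$. Let $V=(\mathbf T,\mathbf T')$ be its probe of length $w$, split into unprimed and primed halves. Every state of every chain has the law of $(\mathbf X,\mathbf X')$, so (6) gives
$$H(\mathbf T|\mathbf T')+H(\mathbf T'|\mathbf T)=o(n).\tag{7}$$
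We claim that
$$D(P_{\mathbf X\mathbf T}\|P_{XT}^n)=o(n),\qquad D(P_{\mathbf X'\mathbf T'}\|Q_{XT}^{n'})=o(n).\tag{8}$$

Compare the unprimed halves of all visited states with the same chains run for $P^n$. Consider a step that resamples terminal $a$ in the state $(\mathbf W,\mathbf W')$. Let $\mathbf N$ be the new unprimed value and $\mathcal H$ the unprimed history. Since $(\mathbf N,\mathbf W_{-a})\sim P^n$, the contribution of this step to the chain rule for divergence is
$$H(\mathbf N|\mathbf W_{-a})-H(\mathbf N|\mathcal H)\le I(\mathbf N;\mathbf W'_{-a}|\mathbf W_{-a})\le H(\mathbf W'_{-a}|\mathbf W_{-a})=o(n).$$
The first inequality holds because $\mathbf N$ is independent of $\mathcal H$ given $(\mathbf W_{-a},\mathbf W'_{-a})$. The number of steps does not depend on $n$, so data processing gives the first half of (8). The second half is symmetric.

For $v=(\mathbf t,\mathbf t')$, define
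$$\mu^v=P^n_{X|T}(\cdot|\mathbf t)=\bigotimes_{j\in\mathcal J}\mu_j,\qquad\mu'^v=Q^{n'}_{X|T}(\cdot|\mathbf t')=\bigotimes_{i\in\mathcal I}\mu'_i.$$
The factors depend on $v$, but they are posteriors from Lemma 4 and so lie in a fixed finite set. By (7) and (8),
$$\mathbb E\,D(P_{\mathbf X|V}\|\mu^V)=o(n),\qquad\mathbb E\,D(P_{\mathbf X'|V}\|\mu'^V)=o(n).\tag{9}$$
Apply (F2) for each $v$, and then Jensen's inequality. We obtain blocks $\mathbf U,\mathbf U'$ on the same space whose laws given $V$ are exactly $\mu^V,\mu'^V$, with
$$\mathbb E\,d_H(\mathbf U,\mathbf X)+\mathbb E\,d_H(\mathbf U',\mathbf X')=o(n).\tag{10}$$

**Step 3: A four-point identity.** Fix a terminal $a$ and a deterministic set $A\subseteq\mathcal J$. Given $V$, draw independent copies $\mathbf U^1,\mathbf U^2$ of $\mathbf U_a$. Exchange their slots in $A$ to obtain $\mathbf U^3,\mathbf U^4$. Because $\mu^V$ is a product, these too are independent copies of $\mathbf U_a$ given $V$.

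Pass each $\mathbf U^q$ independently through the channel $P_{\mathbf X'_a|\mathbf U_a,V}$, and call the output $\mathbf W^q$. Each triple $(V,\mathbf U^q,\mathbf W^q)$ has the law of $(V,\mathbf U_a,\mathbf X'_a)$. By (6), (10) and (F3),
$$H(\mathbf U^q|\mathbf W^q)+H(\mathbf W^q|\mathbf U^q)=o(n).$$
By regularity, the labels can be read from $\mathbf U^1$. So $(\mathbf U^3,\mathbf U^4)$ is a function of $(\mathbf U^1,\mathbf U^2)$ that does not involve $V$. Consequently,
$$H(\mathbf W^3,\mathbf W^4|\mathbf W^1,\mathbf W^2)=o(n).\tag{11}$$

Put $R(t,x,\tilde x)=Q_T(t)Q_{X_a|T}(x|t)Q_{X_a|T}(\tilde x|t)$. By (8), (9), conditional independence and convexity, both $(\mathbf T',\mathbf W^1,\mathbf W^2)$ and $(\mathbf T',\mathbf W^3,\mathbf W^4)$ have divergence $o(n)$ from $R^{n'}$.

Let $(T,W^1,\dots,W^4)$ be the letters of these five blocks at one uniform time. By (11) and (F1),
$$\begin{aligned}H(T|W^1,\dots,W^4)&\ge\tfrac1{n'}H(\mathbf T'|\mathbf W^1,\dots,\mathbf W^4)\\&\ge\tfrac1{n'}H(\mathbf T'|\mathbf W^1,\mathbf W^2)-o(1)\\&=H_R(T|W^1,W^2)-o(1).\end{aligned}$$
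In any limit point of these single-letter laws, both $(T,W^1,W^2)$ and $(T,W^3,W^4)$ have law $R$. Hence, in the limit,
$$H(T|W^1,\dots,W^4)=H(T|W^1,W^2)=H(T|W^3,W^4),$$
and the three posteriors of $T$ coincide almost surely. The alphabets are finite, so
$$\mathbb P\big[R(\cdot|W^1,W^2)\ne R(\cdot|W^3,W^4)\big]\to0.\tag{12}$$

Suppose that slot $i$ carries $\rho$, and write $\rho(t|x)$ for the law of its probe given the value $x$ at terminal $a$. Fix a probe value $t_0$ and set
$$\ell_{a,i}(x)=\Big(\log\frac{\rho(t|x)}{\rho(t_0|x)}\Big)_t.$$
By parts 1 and 2 of Lemma 4, this map is finite and injective. It is determined by $V$ and comes from a fixed finite collection.

The four letters in (12) share a label. The posterior $R(\cdot|x,\tilde x)$ is a product over slots, with factors proportional to $\rho(t|x)\rho(t|\tilde x)/\rho(t)$. Thus equal posteriors have equal sums of $\ell_{a,i}$ in every slot, and (12) yields
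$$\sum_{i\in\mathcal I}\mathbb E\big\|\ell_{a,i}(W^1_i)+\ell_{a,i}(W^2_i)-\ell_{a,i}(W^3_i)-\ell_{a,i}(W^4_i)\big\|^2=o(n).\tag{13}$$
This holds for every sequence of sets $A$, and therefore uniformly in $A$.

**Step 4: Additivity and locality.** Condition on $V=v$ and fix $i$. Put $\xi=\ell_{a,i}(X'_{a,i})$ and $F(\mathbf U_a)=\mathbb E[\xi|\mathbf U_a]$. Let $F=\sum_{E\subseteq\mathcal J}F_E$ be the orthogonal (Hoeffding) decomposition [27, Ch. 8]. Here $F_E$ depends only on the slots in $E$ and has mean zero in each of them.

If $E\subseteq A$ or $E\cap A=\emptyset$, then
$$F_E(\mathbf U^1)+F_E(\mathbf U^2)-F_E(\mathbf U^3)-F_E(\mathbf U^4)=0.$$
Otherwise we say that $A$ *splits* $E$, and these four terms are pairwise orthogonal. Terms from different sets $E$ are always orthogonal. The four channel uses are independent, so the conditional value of the $i$-th term of (13) is
$$4\,\mathbb E\|\xi-F\|^2+4\sum_{E\text{ split by }A}\mathbb E\|F_E\|^2.$$
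A uniformly random $A$ splits any $E$ with $|E|\ge2$ with probability at least $\frac12$. The average over $A$ is therefore at least $2\,\mathbb E\|\xi-L_{a,i}\|^2$, where $L_{a,i}=\sum_{|E|\le1}F_E$ is additive. Averaging over $V$ gives
$$\sum_i\mathbb E\|\ell_{a,i}(X'_{a,i})-L_{a,i}\|^2=o(n).$$

Apply Lemma 5 for each $v,a,i$, with $\Lambda$ the range of $\ell_{a,i}$. Choose the admissible $\tilde L$ with the least error probability, and put $f_{a,i}=\ell_{a,i}^{-1}(\tilde L)$. For each $\varepsilon>0$, Markov's inequality shows that the expected number of $i$ with conditional error probability above $\varepsilon$ is $o(n)$. Together with (10), and writing $f_i=(f_{a,i})_a$, this gives
$$\sum_i\mathbb P[f_i\ne U'_i]=o(n).\tag{14}$$
Moreover, given $v$, we have the exact identities
$$\ell_{a,i}(f_{a,i})=\sum_jp_{a,ij}(U_{a,j}).\tag{15}$$
Call $p_{ij}=(p_{a,ij}(U_{a,j}))_a$ a *piece*, and regard it as a $k$-terminal source. Each $i$ has at most $\kappa$ nonconstant pieces, where $\kappa$ is $k$ times the largest alphabet size.

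**Step 5: Exact independence.** Fix $b$ such that $2^b$ exceeds the support size of every slot. Given $v$, call a set $B\subseteq\mathcal I$ *bad* if $|B|\le b$ and $(f_i)_{i\in B}$ does not have law $\bigotimes_{i\in B}\mu'_i$.

These variables are functions of at most $b\kappa$ independent slots, with laws and ranges from fixed finite collections. So only finitely many total variation distances can occur. There is thus a constant $\gamma>0$ such that every bad set satisfies
$$\sum_{i\in B}\mathbb P[f_i\ne U'_i|V=v]\ge\gamma.$$
Delete a maximal disjoint family of bad sets, and let $G\subseteq\mathcal I$ be what remains. Then $G$ contains no bad set, and (14) gives $\mathbb E|\mathcal I\setminus G|=o(n)$.

Fix $j$. By (15) and Lemma 6, every family of at most $b$ of the pieces $(p_{ij})_{i\in G}$ is mutually independent. Fewer than $b$ of these pieces are nonconstant, since otherwise $U_j$ would take at least $2^b$ values. Hence they are all mutually independent. The slots $U_j$ are independent as well, so all pieces with $i\in G$ are mutually independent given $v$.

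**Step 6: Match the primes.** Given $v$, define the defects
$$e_j=\sum_aH\big(U_{a,j}\,\big|\,(p_{a,ij})_{i\in G}\big),\qquad e'_i=\sum_aH\big((p_{a,ij})_j\,\big|\,f_{a,i}\big).$$
Each $p_{a,ij}$ is a function of $U_{a,j}$, and $f_{a,i}$ is a function of $(p_{a,ij})_j$. By Step 5, the entropies of the pieces cancel when the defects are added:
$$\sum_je_j+\sum_{i\in G}e'_i=\sum_a\Big[\sum_jH(\mu_{j,a})-\sum_{i\in G}H(\mu'_{i,a})\Big].$$
By (8) and (F1), the expectation of the right side is
$$\sum_a\big[H(\mathbf X_a|\mathbf T)-H(\mathbf X'_a|\mathbf T')\big]+o(n),$$
which is $o(n)$ by (6) and (7).

A defect depends only on the laws of at most $\kappa$ slots and on partitions of their joint support. It therefore takes finitely many values, and the expected number of nonzero defects is $o(n)$.

Discard every $j$ with $e_j>0$. Also discard every $j$ that has a nonconstant piece $p_{ij}$ with $i\in G$ and $e'_i>0$. Each such $i$ removes at most $\kappa$ slots, so $o(n)$ slots are discarded in expectation.

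Let $j$ be a remaining nontrivial slot. Since $e_j=0$, the source $\mu_j$ is isomorphic to the product of its pieces $(p_{ij})_{i\in G}$. By part 3 of Lemma 4, exactly one of them is nonconstant, say for $i=i(j)$, and its law is isomorphic to $\mu_j$.

Since $e'_i=0$, the source $\mu'_i$ is likewise isomorphic to the product of its pieces. So $p_{ij}$ is its only nonconstant piece, and $\mu'_i\cong\mu_j$. Thus $j\mapsto i(j)$ is injective. By part 4 of Lemma 4, the slots $j$ and $i(j)$ carry isomorphic primes.

Counting the slots that carry $\rho$ and taking expectations gives
$$n\,\nu_P(\rho)\le n'\,\nu_Q(\rho)+o(n).$$
The same argument with the two blocks exchanged gives the reverse inequality. Hence $\nu_P=r\nu_Q$. ∎

## Appendix

### A. Proof of Lemma 1

For each $a$, the ratio $P(x)/P(x_a|s_a)=P(s_a)P(x_{-a}|x_a)$ depends on $x_a$ only through $s_a$. Hence $P(x)/\prod_aP(x_a|s_a)$ is a function of $s$. Summing over the points with statistic $s$ identifies it as $\bar P(s)$, which proves (3).

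By (3), the support of $P$ is the full preimage of the support of $\bar P$. Each fiber is a product set and so is connected. Thus the components of the two supports correspond. Two letters with the same statistic have a common completion $x_{-a}$, so they have the same label. This makes $\bar P$ regular.

Two values of $S_a$ that induce the same law of $S_{-a}$ also induce the same law of $X_{-a}$, so they are equal. Hence $\bar P$ is reduced. Conditioning on $C$ does not change these laws, so each component is connected and reduced.

A factor of a connected source is connected, because paths project onto it. A factor of a reduced source is reduced, because two equivalent letters of the factor would give two equivalent letters of the product. Induction on the support size now gives a factorization into primes. ∎

### B. Proof of Lemma 2 and Achievability in Theorem 3

We start with the interval coupling at one terminal. Partition $[0,1]$ into intervals of lengths $P_U(u)$, and also into $2^b$ equal intervals. A uniform point then couples $U$ with a string $B$ of $b$ fair bits. Given $U=u$, at most $2^bP_U(u)+2$ values of $B$ are possible. Thus $H(B|U)\le\mathbb E(b-\imath_U(U))^++\log3$. Since $H(U|B)=H(B|U)+H(U)-b$,
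$$H(U|B)+H(B|U)\le\mathbb E|\imath_U(U)-b|+2\log3.\tag{16}$$

Given $\mathbf S$, apply (16) to $\mathbf X_a$ with $b=\lfloor nH(X_a|S_a)\rfloor$, independently for each $a$. By (3), the resulting strings are independent of one another and of $\mathbf S$. The conditional information is a sum of $n$ independent bounded terms, so replacing $\mathbf X_a$ by $\mathbf S_a$ and its string costs $O(\sqrt n)$.

Next, for each prime $\rho$, take an infinite i.i.d. sequence with law $\rho$, with these sequences independent of one another and of $\mathbf C$. Generate $\mathbf S$ by filling the slots prescribed by $\mathbf C$ from these sequences, in order. The number $n_\rho$ of entries used satisfies
$$\mathbb E|n_\rho-n\nu_P(\rho)|=O(\sqrt n).\tag{17}$$
So it costs $O(\sqrt n)$ to replace $\mathbf S_a$ by $\mathbf C$ together with terminal $a$'s part of the first $\lfloor n\nu_P(\rho)\rfloor$ entries of each sequence. Finally, (16) replaces $\mathbf C$ by shared fair bits at cost $O(\sqrt n)$. This proves Lemma 2.

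For Theorem 3, assume $H(C)=rH(C')$ and $\nu_P=r\nu_Q$. Two uses of (16) give a coupling with $H(\mathbf C'|\mathbf C)=O(\sqrt n)$. Terminal 1 draws $\mathbf C'$ from $\mathbf C$ and broadcasts it with a prefix code selected by $\mathbf C$.

The terminals then move their prime factors, in order, into the slots prescribed by $\mathbf C'$. By (17), the expected shortage is $O(\sqrt n)$, and terminal 1 samples and broadcasts the missing factors. This produces $\mathbf S'\sim\bar Q^{n'}$. Each terminal finally draws $\mathbf X'_a$ from $\mathbf S'_a$, and (3) shows that the output law is exactly $Q^{n'}$. The transcript has expected length $O(\sqrt n)$, and hence entropy $O(\sqrt n)$. ∎

### C. Proofs of Lemmas 3 and 4

*Lemma 3.* Let $\alpha_i$, $\beta_i$ and $\gamma_i$ be the laws of $B_i$ given $(\mathbf A,W,B^{i-1})$, given $(W,B^{i-1})$, and given $A_i$, respectively. The chain rule gives
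$$\sum_i\mathbb E\,D(\alpha_i\|\beta_i)=I(\mathbf A;\mathbf B|W),\qquad\sum_i\mathbb E\,D(\alpha_i\|\gamma_i)=I(W;\mathbf B|\mathbf A).$$
By Pinsker's inequality, $\sum_i\mathbb E\|\beta_i-\gamma_i\|_1=o(n)$. The finitely many possible values of $\gamma_i$ correspond to the values of $S_i$. Rounding $\beta_i$ to the nearest of them recovers $\mathbf S$ from $(W,\mathbf B)$ with $o(n)$ expected errors. By (F3),
$$H(\mathbf S|W)\le H(\mathbf S|W,\mathbf B)+I(\mathbf A;\mathbf B|W)=o(n).\qquad∎$$

*Lemma 4.* A sweep preserves $\rho$. With positive probability it stays in place, and with positive probability it moves to any given neighbor. It is thus irreducible and aperiodic. As $w\to\infty$, the law of $T$ given $X=x$ tends to that of $k$ independent samples of $\rho$. This proves part 1. It also shows that the posteriors tend to $\rho$ and eventually have the same support.

A factorization into two nontrivial sources is specified by two partitions of each alphabet, and an isomorphism by a bijection of each alphabet. There are finitely many choices, and each imposes a closed condition on the PMF. If part 3 or part 4 failed for infinitely many $w$, the limit would factor a prime or identify two non-isomorphic members. This proves parts 3 and 4.

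For part 2, let $E_b$ denote conditional expectation given $X_{-b}$, an orthogonal projection on $L^2(\rho)$. Resampling terminal $b$ applies $E_b$ to the density of the state. So an $a$-sweep applies $\Pi^*\Pi$, where $\Pi$ is the product of the $k$ projections with $E_a$ acting last.

For distinct letters $x,\tilde x$, put
$$u=\frac{\mathbf 1\{X_a=x\}}{\rho_a(x)}-\frac{\mathbf 1\{X_a=\tilde x\}}{\rho_a(\tilde x)}.$$
We have $E_bu=u$ for $b\ne a$. Therefore
$$\Pi u=E_au=\frac{\rho(X_{-a}|x)-\rho(X_{-a}|\tilde x)}{\rho(X_{-a})}\ne0,$$
because $\rho$ is reduced. The operator $(\Pi^*\Pi)^w$ has the same kernel as $\Pi$. Hence the final state of the $a$-th chain has different laws given $x$ and given $\tilde x$. ∎

### D. Proofs of Lemmas 5 and 6

*Lemma 5.* Suppose that for some $\varepsilon$ there is a sequence of counterexamples with $\mathbb E\|W-L\|^2\to0$. Put $q=|\Lambda|$ and write
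$$L=c+h_1(U_1)+\dots+h_q(U_q)+R.$$
Here all summands $h_j$ are centered and ordered by decreasing $\mathbb E\|h_j\|^2$, with zero terms added if needed, and $R$ is the sum of those with $j>q$.

The second moments are bounded. Along a subsequence, the laws of $U_1,\dots,U_q$ are fixed, the quantities $c,h_1,\dots,h_q$ converge, and so do the law and the covariance of $R$. The limit of $L$ is a sum of independent terms and is supported on $\Lambda$.

A sum of $q$ independent nonconstant vectors takes at least $q+1$ values, as one sees by projecting onto a generic line. So the limit of $h_q$ is zero. The positive probabilities in $\Omega$ are bounded below, so the summands of $R$ tend to zero uniformly.

By the Lindeberg central limit theorem, the limit of $R$ is Gaussian with the limiting covariance. A translate of its support lies in $\Lambda$, so this covariance is zero. Let $\tilde L$ be the limit of $c+\sum_{j<q}h_j(U_j)$. It is additive and $\Lambda$-valued, and $\mathbb E\|W-\tilde L\|^2\to0$. Since $\Lambda$ is finite, $\mathbb P[W\ne\tilde L]\to0$, a contradiction. ∎

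*Lemma 6.* For fixed $i$, the values of all the $p_{ij}$ generate a finitely generated torsion-free abelian group. We may thus take these values in some $\mathbb Z^{d_i}$. Using a separate block $z_i$ of $d_i$ variables for each $i$, form the Laurent polynomials
$$G_j=\mathbb E\prod_iz_i^{\,p_{ij}(U_j)},\qquad F_i=\mathbb E\,z_i^{\,L_i}.$$
The two independence assumptions give $\prod_jG_j=\prod_iF_i(z_i)$.

The ring of real Laurent polynomials has unique factorization, and its units are the nonzero monomials. An irreducible polynomial in $z_i$ remains irreducible when the other variables are adjoined. It follows that $G_j=\prod_iG_{ij}(z_i)$ for some Laurent polynomials $G_{ij}$.

Because $G_j(1)=1$, we may normalize so that $G_{ij}(1)=1$. Setting every block except $z_i$ equal to $1$ identifies $G_{ij}$ as the generating function of $p_{ij}(U_j)$. The joint generating function is therefore the product of the marginal ones, which is the claimed independence. ∎
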